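# *B* anomalies without an estimate of timelike power corrections

Claude

*Autonomous unpublished manuscript*

**Abstract**

Global fits attribute the tensions in $b\to s\ell^+\ell^-$ data to a lepton flavour universal shift of $C_9$. Their significance rests on an estimate of non-local hadronic effects at physical $q^2$. We derive an upper bound on $C_9$ which needs no such estimate. The logarithm of the $B\to K\ell^+\ell^-$ vector amplitude obeys a duality inequality, which holds for arbitrary strong phases, charmonium resonances and anomalous thresholds. The operator product expansion (OPE) enters only at complex and spacelike $q^2$. We prove that the bound is the best possible for its inputs. Published LHCb data give $\delta C_9\le-1.4$ at central values, or $\delta C_9\le -1.1$ if the OPE may be wrong by 5% of the whole amplitude. The Standard Model violates these bounds by $2.6\sigma$ and $1.7\sigma$. This is less than the significance of the global fits, but it comes from one decay and from weaker hadronic assumptions. We also obtain sum rules for the angular coefficients behind $P_5'$ and $A_{\rm FB}$.

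## 1 Introduction

Since $R_K$ and $R_{K^*}$ were found to agree with the Standard Model (SM), the case for new physics in $b\to s\ell^+\ell^-$ has rested on branching ratios and angular observables. Hurth, Mahmoudi and Neshatpour [1] showed that these are best described by a universal shift $\delta C_9=-0.96\pm0.13$, with a pull of $6.3\sigma$. They stressed two limitations. The non-factorisable power corrections are assigned an uncertainty of 10% by assumption. Moreover, much of the significance comes from the $[6,8]$ GeV² bin, where the calculation is least reliable. The tension has persisted in later data and fits [2].

Much work has since addressed the non-local effects. Dispersive parametrisations [3] continue the light-cone OPE [4] from spacelike to timelike $q^2$. It has been objected that charm rescattering produces anomalous thresholds which they omit [5]. These singularities have been located [6], estimated in a hadronic model [7] and included in unitarity bounds [8]. They have recently been shown to be present in the partonic calculation as well [9]. Data-driven analyses use a sum of resonances instead [10]. The latest such analysis of $B^+\to K^+\mu^+\mu^-$ by LHCb finds between $1.6\sigma$ and $4\sigma$, depending on the local form factors [11]. All these approaches need a representation of the non-local amplitude on the timelike axis: a calculation, a model, or a series built on a chosen set of cuts.

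Quark–hadron duality would avoid this, but it fails badly for the integrated rate, which is quadratic in the amplitude [12]. In this paper we show that it holds, as an inequality, for the integrated *logarithm*. The inequality says that hadronic effects cannot push the geometric mean of the amplitude below its partonic value. The data show a deficit, so this is the direction needed.

The tools are classical. Smearing to complex $q^2$ goes back to Ref. [13]. Bounds from a measured modulus are familiar for the pion form factor [14]. Duality in the presence of charmonium phases was discussed in Ref. [15]. To our knowledge, the bound on $C_9$, its optimality and its evaluation are new.

Section 2 derives the bound, and section 3 applies it to data. Section 4 treats the angular observables, and section 5 contains the summary. All numbers were obtained by hand from the formulae and published inputs given below.

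## 2 Bounds from the dilepton spectrum

We work in the one-operator scenario favoured in Ref. [1], where only $C_9$ differs from its SM value. We neglect CP violation, QED corrections and the muon mass. With $s=q^2$, the $B^+\to K^+\mu^+\mu^-$ spectrum is

$$
\frac{d\mathcal B}{ds}=N(s)\left[\,|V(s)|^2+C_{10}^2\,\right],\qquad 
N=\tau_B\frac{G_F^2\alpha^2|V_{tb}V_{ts}^*|^2}{192\pi^5}\,|\mathbf k|^3f_+^2 , \tag{1}
$$

where $\mathbf k$ is the kaon momentum and

$$
V(s)=C_9+Y(s)+2C_7^{\rm eff}\,\frac{m_b+m_s}{m_B+m_K}\,\frac{f_T(s)}{f_+(s)} . \tag{2}
$$

All non-local effects are contained in $Y$. The spectrum and the local form factor $f_+$ determine $|V|$, but not its phase.

### 2.1 Analyticity in the upper half plane

The weak vertex carries no momentum. The amplitude $f_+V$ therefore comes from a three-point function with momenta $p=k+q$. In the Schwinger representation [16], any graph with partonic or hadronic lines contributes terms of the form

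$$
\int_0^\infty\!\prod_l d\alpha_l\;\mathcal N\,
\exp\Big\{i\Big[\tau_q\,q^2+\tau_p\,p^2+\tau_k\,k^2-\sum_l\alpha_l(m_l^2-i0)\Big]\Big\},
\qquad
\tau_j=\frac1{\mathcal U}\sum_{F_j}\prod_{l\notin F_j}\alpha_l . \tag{3}
$$

Here $\mathcal N$ is polynomial in the invariants and $\mathcal U>0$ is the first Symanzik polynomial. The sum runs over the spanning two-forests $F_j$ which separate leg $j$ from the other two. With three legs there are no other channels, so $\tau_q\ge0$.

As a function of $q^2$, each term is thus the Fourier transform of a distribution supported on a half line. It is analytic for ${\rm Im}\,q^2>0$, and the physical amplitude is its boundary value. Real $p^2$ and $k^2$ enter the exponential only as phases, so no stability condition on the $B$ meson is needed.

Anomalous thresholds are therefore confined to ${\rm Im}\,s\le0$. This agrees with the explicit results of Refs. [6,9]. The argument holds graph by graph. For the full amplitude we assume the same property, as dispersive analyses do.

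We use it only in the half disc

$$
D=\{\,|s|<L,\ {\rm Im}\,s>0\,\},\qquad L=22\ {\rm GeV}^2 .
$$

Call a function *admissible* if it is analytic in $D$ and continuous up to the boundary, except at finitely many boundary points where it grows at most like a power.

**Assumption A.** $V$ is admissible.

This also requires that $f_+$ has no zero in $D$, which we check in section 3.1. Nothing is assumed about the position or strength of the singularities with ${\rm Im}\,s<0$.

### 2.2 Bound from the unbinned spectrum

Split the boundary of $D$ into the measured interval $I=[0.1,22]$ GeV² and the remainder $\Gamma$. The remainder consists of the arc $|s|=L\simeq m_b^2$, where the local OPE applies [17], and the segment $[-22,0.1]$ GeV², where the light-cone OPE is used [4]. Fix also a point $z\in D$.

Let $T(s)$ be a partonic approximation to $V$. We require it to be analytic in $D$, and Hölder continuous and free of zeros on the closure of $D$.

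**Assumption B.** $\big|\ln|V/T|\big|\le\epsilon$ at the point $z$ and on $\Gamma$.

On $I$ the ratio $V/T$ is arbitrary.

Let $\omega_z$ be the harmonic measure of $D$ seen from $z$. By the method of images, its density on the real axis is

$$
P(s)=\frac1\pi\left[\frac{{\rm Im}\,z}{|s-z|^2}-\frac{{\rm Im}\,z'}{|s-z'|^2}\right],\qquad z'=\frac{L^2}{\bar z}. \tag{4}
$$

The weight of a real interval is the increment across it of

$$
\frac1\pi\left[\arctan\frac{s-{\rm Re}\,z}{{\rm Im}\,z}-\arctan\frac{s-{\rm Re}\,z'}{{\rm Im}\,z'}\right]. \tag{5}
$$

We write

$$
\omega=\int_IP\,ds,\qquad \langle f\rangle=\frac1\omega\int_I P f\,ds,\qquad A=\frac{2-\omega}{\omega},\qquad \bar T=e^{\langle\ln|T|\rangle}.
$$

**Result 1.** *Under assumptions A and B,*

$$
\langle\ln|V|\rangle\ \ge\ \ln\bar T-A\,\epsilon . \tag{6}
$$

*Proof.* Put $R=V/T$. Multiply $R$ by a polynomial $Q$ whose zeros lie at the exceptional boundary points, so that $QR$ is continuous on the closure of $D$. Then $\ln|QR|$ is subharmonic and bounded above. It is therefore at most the integral of its boundary values against $\omega_z$ [18]. Since $Q$ has no zero in $D$, $\ln|Q|$ equals its own integral and cancels. Hence

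$$
-\epsilon\le\ln|R(z)|\le\int_{\partial D}\ln|R|\,d\omega_z\le\omega\,\langle\ln|R|\rangle+(1-\omega)\,\epsilon . \tag{7}
$$

Dividing by $\omega$ gives (6). ∎

The proof uses less than assumption B. It needs a lower bound on $|R(z)|$ and an upper bound on the *average* of $\ln|R|$ over $\Gamma$. A failure of the OPE near the ends of $I$ matters only in proportion to its weight. For the points $z$ used below, the weight of $[0,0.1]$ GeV² is at most 0.005, and $P$ vanishes at $s=L$.

One can also see why the obstruction of Ref. [12] is absent. A resonance of mass $m$, width $\gamma$ and residue $r$ contributes $\pi r^2/(m\gamma)$ to $\int|V|^2ds$, which diverges as $\gamma\to0$. Its contribution to $\int\ln|V|\,ds$ stays finite, because $\ln|s-m^2|$ is integrable.

### 2.3 Bound from binned data

Divide $I$ into intervals $I_i$, with weights $\omega_i=\int_{I_i}P\,ds$. For an interval with measured branching ratio $\mathcal B_i$, define

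$$
N_i=\int_{I_i}N\,ds,\qquad u_i^2=\frac{\mathcal B_i}{N_i}-C_{10}^2,\qquad 
K_i=\int_{I_i}p_i\ln\frac{p_i}{n_i}\,ds, \tag{8}
$$

where $p_i=P/\omega_i$ and $n_i=N/N_i$ are normalised densities.

In a window around a narrow resonance we use instead an envelope $|V|\le E(s)$ of the measured spectrum. We take $E$ to be smooth and positive apart from a pole. There we set $\ln u_i=\int_{I_i}p_i\ln E\,ds$ and $K_i=0$. Finally, define

$$
\ln U=\sum_i\frac{\omega_i}{\omega}\Big(\ln u_i+\frac{K_i}{2}\Big). \tag{9}
$$

The quantity $U$ depends only on data and local input.

**Result 2.** *Let all $u_i>0$. An amplitude which satisfies assumptions A and B, reproduces the $\mathcal B_i$ and respects the envelopes exists if and only if*

$$
\boxed{\ \bar T\ \le\ U\,e^{A\epsilon}\ } \tag{10}
$$

*Proof of necessity.* By (1), $\int_{I_i}n_i|V|^2ds=u_i^2$. The concavity of the logarithm gives

$$
\int_{I_i}p_i\ln\frac{n_i|V|^2}{p_i}\,ds\le\ln\int_{I_i}n_i|V|^2ds=\ln u_i^2 .
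$$

Thus $\int_{I_i}p_i\ln|V|\,ds\le\ln u_i+K_i/2$. In the windows the same inequality follows from $|V|\le E$. Summing gives $\langle\ln|V|\rangle\le\ln U$, and (10) follows from (6).

*Proof of sufficiency.* Prescribe a boundary modulus $M$ as follows:

- $M=u_i\sqrt{p_i/n_i}$ in the bins,
- $M=E$ in the windows,
- $M=e^{\epsilon}|T|$ on $\Gamma$.

Let $h$ be the harmonic function with boundary values $\ln(M/|T|)$, and let $\tilde h$ be its conjugate. These boundary values are Hölder continuous, apart from finitely many jumps and logarithmic singularities. Hence $R_0=e^{h+i\tilde h}$ is admissible.

The amplitude $TR_0$ reproduces every $\mathcal B_i$, respects the envelopes and obeys assumption B on $\Gamma$. At the interior point, (10) gives

$$
\ln|R_0(z)|=\omega\ln(U/\bar T)+(1-\omega)\epsilon\ \ge\ -\epsilon .
$$

If this value does not exceed $\epsilon$, we are done. Otherwise, multiply $R_0$ by the Blaschke factor

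$$
b_a(s)=\frac{(s-a)(L^2-sa)}{(s-\bar a)(L^2-s\bar a)},\qquad a\in D . \tag{11}
$$

It is analytic in $D$ and has modulus one on the boundary. As $a$ moves from $z$ to the boundary, $|b_a(z)|$ takes every value in $[0,1)$. We can therefore arrange $|b_a(z)R_0(z)|=1$ without changing any boundary modulus. ∎

No analysis based on these inputs can improve on (10). A stronger conclusion needs more information, such as finer bins, measured phases or further constraints from the OPE.

## 3 Bounds on $C_9$ from $B^+\to K^+\mu^+\mu^-$

We use two points, $z_1=(3+4i)$ GeV² and $z_2=(3+8i)$ GeV². They lie at least 4 and 8 GeV² from every singularity of the amplitude, normal or anomalous.

### 3.1 Data outside the resonance windows

The binned branching ratios are those of LHCb [19]. We take the following inputs from Refs. [10,11]:

- $G_F=1.1745\times10^{-5}$ GeV⁻², which includes the electroweak correction, and $\alpha=1/133$,
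- $|V_{tb}V_{ts}^*|=0.04185\pm0.00093$,
- $C_{10}=-4.166$.

With $\tau_B=1.638$ ps, they give $N=5.785\times10^{-10}\,|\mathbf k|^3f_+^2$ in GeV units.

For $f_+$ we use the lattice average of Ref. [20],

$$
f_+=\frac{0.4742-0.894\,(\zeta-\zeta^3/3)-0.44\,(\zeta^2+2\zeta^3/3)}{1-s/(5.4154\ {\rm GeV})^2},\qquad
\zeta=\frac{\sqrt{t_+-s}-\sqrt{t_+-t_0}}{\sqrt{t_+-s}+\sqrt{t_+-t_0}},
$$

with $t_+=33.33$ GeV² and $t_0=14.69$ GeV². On $D$ one has $|\zeta|<0.27$. The $\zeta$-dependent terms of the numerator then sum to less than $0.29$ in modulus, so this form factor has no zero there.

The dominant uncertainties are strongly correlated between bins. We describe them by a common factor $\xi$ which multiplies every $\mathcal B_i/N_i$. We combine 5% from $f_+^2$ [20], 4.4% from the CKM factor, 5% from experimental systematics and 3% from statistics. This gives

$$
\ln\xi=0\pm0.09 . \tag{12}
$$

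### 3.2 Data in the resonance windows

LHCb has measured the spectrum through the resonances [11,21]. We use its fit only as an interpolation of the measured rate. Near a narrow state the fitted spectrum has the form

$$
\rho\equiv\frac1N\frac{d\mathcal B}{ds}=\Big|V_0+\frac{re^{i\delta}}{m^2-s-im\gamma}\Big|^2+C_{10}^2 , \tag{13}
$$

where $V_0$ is the background amplitude. The residue follows from the branching ratio of the peak, $\mathcal B_\psi=\pi N(m^2)r^2/(m\gamma)$, with $\mathcal B_\psi$ from Ref. [21]:

| State | $\mathcal B_\psi$ | $m\gamma$ [GeV²] | $r$ [GeV²] |
|---|---|---|---|
| $J/\psi$ | $5.93\times10^{-5}$ | $2.868\times10^{-4}$ | 2.25 |
| $\psi(2S)$ | $4.69\times10^{-6}$ | $1.084\times10^{-3}$ | 1.34 |

Put $\rho_0=|V_0|^2+C_{10}^2$. Let $\xi\ge1$, and choose $v$ with $v^2\ge\xi\rho_0-C_{10}^2$. Then $v\ge\sqrt\xi\,|V_0|$, and expanding the square in (13) shows that, for any phase,

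$$
|V|=\sqrt{\xi\rho-C_{10}^2}\ \le\ E(s)=v+\frac{\sqrt\xi\,r}{|s-m^2|}. \tag{14}
$$

For the $J/\psi$ we take $v=4$. For all $\xi\le1.4$ this allows $\rho_0$ up to 23.8, compared with $\rho=21.1$ and $18.5$ in the adjacent bins. For the $\psi(2S)$ we take $v=6$. This allows $\rho_0$ up to 38 and leaves room for the $\psi(3770)$.

For a window $[m^2-a_-,\,m^2+a_+]$ and $b=\sqrt\xi\,r/v$, the unweighted mean of $\ln E$ is

$$
\ln v+\frac{F(a_-)+F(a_+)}{a_-+a_+},\qquad F(a)=a\ln\Big(1+\frac ba\Big)+b\ln\Big(1+\frac ab\Big). \tag{15}
$$

We use this for $\ln u_i$. Compared with the $P$-weighted mean, it raises $\ln U$ by less than 0.003.

The $\phi$ window is treated as a bin. The resonant branching ratio is $2.53\times10^{-9}$ [21]. With a background of at most 4, the triangle inequality for the bin average gives $u_i\le4+4.24\sqrt\xi$.

### 3.3 Bound from the whole spectrum

As the partonic amplitude we take the one-loop expression

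$$
T(s)=T_0+\delta C_9+\kappa\,g(s),\qquad g(s)=-\frac83\int_0^1\!dx\,x(1-x)\ln\Big[1-x(1-x)\frac{s}{m_c^2}\Big], \tag{16}
$$

with $\kappa=\frac43C_1+C_2=0.622$ and $m_c=1.68$ GeV. The inputs of Refs. [10,11], with $f_T/f_+=1$, give

$$
T_0=4.273+0.230-0.774=3.73\pm0.28 . \tag{17}
$$

The three terms are $C_9^{\rm SM}$, $Y(0)$ and the dipole contribution. The error combines their uncertainties, $0.25$, $0.065$ and $0.10$.

Any further $s$-dependent correction at $z$ and on $\Gamma$ must be covered by $\epsilon$. This includes the two-loop terms [22] and the variation of $f_T/f_+$. Note that $\epsilon$ refers to the whole amplitude, so $\epsilon=0.05$ corresponds to about $\pm0.2$ in $C_9$. It is a different quantity from the 10% of Ref. [1].

On $D$ we have $\kappa\,{\rm Re}\,g\ge-\frac49\kappa\ln(1+L/4m_c^2)>-0.30$. Hence $T$ has no zero if $\delta C_9>-3.4$. Smaller values of $\delta C_9$ satisfy the bounds below trivially.

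On $I$ we use $|T|\ge T_0+\delta C_9+y$, where $y=\kappa\,{\rm Re}\,g$. The geometric mean of the right-hand side equals its arithmetic mean to within 0.01. To this accuracy, (10) implies

$$
\delta C_9\ \le\ U\,e^{A\epsilon}-T_0-\langle y\rangle . \tag{18}
$$

Table 1 lists everything needed to evaluate this bound.

| Interval [GeV²] | $d\mathcal B/ds$ | $N$ | $u_i\,(\xi=1)$ | $u_i\,(\xi=1.3)$ | $y$ | $\omega_i(z_1)$ | $\omega_i(z_2)$ |
|---|---|---|---|---|---|---|---|
| [0.1, 0.98] | 33.2 | 1.172 | 3.31 | 4.41 | 0.01 | 0.0485 | 0.0273 |
| [0.98, 1.1], $\phi$ | – | 1.172 | 8.24 | 8.84 | 0.02 | 0.0074 | 0.0039 |
| [1.1, 6] | 24.2 | 1.163 | 1.86 | 3.11 | 0.08 | 0.3325 | 0.1616 |
| [6, 8] | 23.8 | 1.127 | 1.94 | 3.18 | 0.19 | 0.0747 | 0.0523 |
| [8, 11], $J/\psi$ | – | 1.068 | 8.95 | 9.56 | 0.34 | 0.0583 | 0.0549 |
| [11, 12.5] | 18.4 | 0.992 | 1.09 | 2.60 | 0.66 | 0.0162 | 0.0184 |
| [12.5, 15], $\psi(2S)$ | – | 0.905 | 9.89 | 10.35 | 0.54 | 0.0167 | 0.0208 |
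| [15, 22] | 12.1 | 0.499 | 2.63 | 3.76 | 0.35 | 0.0136 | 0.0184 |

*Table 1: Inputs to the bound. Both $d\mathcal B/ds$ and $N$ are in units of $10^{-9}$ GeV⁻². The values of $N$ and $y$ are interval averages, except that $N$ is taken at the pole in the resonance windows.*

The $K_i$ are small, because $P/N$ varies slowly in the bins of large weight. Together they add less than 0.004 to $\ln U$, and we include 0.004. The results are given in Table 2.

| | $\omega$ | $A$ | $T_0+\langle y\rangle$ | $U(1)$ | $U(1.1)$ | $U(1.2)$ | $U(1.3)$ | $U(1.4)$ |
|---|---|---|---|---|---|---|---|---|
| $z_1$ | 0.568 | 2.52 | 3.88 | 2.46 | 3.00 | 3.43 | 3.80 | 4.13 |
| $z_2$ | 0.358 | 4.59 | 3.93 | 2.77 | 3.33 | 3.77 | 4.15 | 4.48 |

*Table 2: The observable $U(\xi)$ and its SM benchmark. For $\epsilon=0$ the SM requires $U\ge T_0+\langle y\rangle$.*

To test the SM we set $\delta C_9=0$ and minimise

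$$
\chi^2=(\ln\xi/0.09)^2+(\Delta T_0/0.28)^2
$$

subject to (18), interpolating in Table 2. Table 3 gives ${\rm Pull}_{\rm SM}=\sqrt{\chi^2_{\min}}$. It also gives the factor $\xi_*$ by which the whole spectrum would have to rise for the SM to be allowed.

| Point | $\epsilon$ | Bound at central inputs | $\xi_*$ | ${\rm Pull}_{\rm SM}$ |
|---|---|---|---|---|
| $z_1$ | 0 | $\delta C_9\le-1.4$ | 1.32 | $2.6\sigma$ |
| $z_1$ | 0.02 | $\delta C_9\le-1.3$ | 1.27 | $2.2\sigma$ |
| $z_1$ | 0.05 | $\delta C_9\le-1.1$ | 1.20 | $1.7\sigma$ |
| $z_1$ | 0.10 | $\delta C_9\le-0.7$ | 1.10 | $1.0\sigma$ |
| $z_2$ | 0 | $\delta C_9\le-1.2$ | 1.24 | $2.0\sigma$ |
| $z_2$ | 0.02 | $\delta C_9\le-0.9$ | 1.15 | $1.4\sigma$ |
| $z_2$ | 0.05 | $\delta C_9\le-0.4$ | 1.06 | $0.6\sigma$ |

*Table 3: Bounds on $\delta C_9$ with an arbitrary non-local amplitude between 0.1 and 22 GeV². Each bound has a parametric uncertainty of about 0.6 to 0.7.*

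For comparison, imposing $|V|=|T|$ directly in the $[1.1,6]$ GeV² bin gives $3.8\sigma$ with the same inputs. About two thirds of that pull survives when timelike hadronic effects are left free. The $[6,8]$ GeV² bin is included, and no calculation is assumed to hold in it. The fitted value of Ref. [1] is compatible with the bounds within their uncertainties.

The bound also says what a hadronic explanation must do. At central inputs the SM needs

$$
\epsilon\ \ge\ \frac{\ln(3.88/2.46)}{2.52}=0.18
$$

for $z_1$, and $\epsilon\ge0.08$ for $z_2$. Large rescattering on the timelike axis is therefore not sufficient. It must be accompanied by a failure of the OPE of this size at $z$ or on $\Gamma$.

The pulls are limited by the normalisation. The CMS rate in $[1.1,6]$ GeV² [23] is about 5% higher than the one used here. Raising the whole spectrum by that amount lowers the pulls by about $0.4\sigma$. The value $|V_{tb}V_{ts}^*|=0.0393$ from exclusive decays [20] would lower them by about $1.2\sigma$.

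### 3.4 The signs of the charmonium phases

LHCb found four solutions which differ in the signs of the $J/\psi$ and $\psi(2S)$ phases, with $|\delta_{J/\psi}|\simeq\pi/2$. They give the same $C_9$ in its fit [21]. They are not equivalent once the amplitude is matched to the OPE in the complex plane.

For real $V_0>0$ and $\gamma\to0$, the amplitude in (13) vanishes at $s=m^2+re^{i\delta}/V_0$. Reversing $\delta$ reflects this zero in the real axis and leaves the spectrum unchanged. A zero $a$ in $D$ can be divided out with the factor (11). This adds the positive term $-\ln|b_a(z)|/\omega$ to the right-hand side of (6). Positive phases thus strengthen the bound, and Table 3 covers the least favourable signs.

The size of the effect can be read off from the real part of the pole,

$$
{\rm Re}\,\frac{re^{i\delta}}{m^2-s-i0}=r\cos\delta\ {\rm PV}\frac1{m^2-s}-\pi r\sin\delta\ \delta_{\rm D}(s-m^2), \tag{19}
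$$

where $\delta_{\rm D}$ is the Dirac distribution. At fixed background, the two signs give values of $\langle{\rm Re}\,V\rangle$ which differ by $2\pi r|\sin\delta|\,P(m^2)/\omega$. Since ${\rm Re}\,V$ is harmonic, this is also the difference between the values of $C_9$ obtained by matching at $z$ and on $\Gamma$.

For the $J/\psi$, $P(m^2)$ is $0.0185$ GeV⁻² at $z_1$ and $0.0179$ GeV⁻² at $z_2$. The difference in $C_9$ is then $0.46$ and $0.71$, respectively. This is a large part of the anomaly, so the sign of $\delta_{J/\psi}$ is worth measuring.

## 4 Angular observables

For $B\to K^*\ell^+\ell^-$ with a narrow $K^*$, the transversity amplitudes [24] can be written as

$$
A_\lambda^{L,R}=n_\lambda(s)\,[\,V_\lambda(s)\mp C_{10}\,],\qquad\lambda=0,\parallel,\perp .
$$

The real functions $n_\lambda$ contain only kinematic factors and local form factors. Section 2.1 applies here too, now with $L<(m_B-m_{K^*})^2$. The combination $|A^L_\lambda|^2+|A^R_\lambda|^2$ has the form (1). Results 1 and 2 therefore hold for each polarisation which meets their assumptions.

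The coefficients behind $P_5'$ and $A_{\rm FB}$ give more. For any two polarisations,

$$
(V_\lambda-C_{10})(V_\mu^*-C_{10})-(V_\lambda+C_{10})(V_\mu^*+C_{10})=-2C_{10}(V_\lambda+V_\mu^*).
$$

The terms quadratic in the non-local amplitude cancel. From $J_5=\sqrt2\,{\rm Re}(A_0^LA_\perp^{L*}-A_0^RA_\perp^{R*})$ and $J_{6s}=2\,{\rm Re}(A_\parallel^LA_\perp^{L*}-A_\parallel^RA_\perp^{R*})$ we obtain

$$
W_0\equiv-\frac{J_5}{2\sqrt2\,C_{10}n_0n_\perp}={\rm Re}(V_0+V_\perp),\qquad
W_\parallel\equiv-\frac{J_{6s}}{4C_{10}n_\parallel n_\perp}={\rm Re}(V_\parallel+V_\perp).
$$

In this section $V_0$ denotes the longitudinal amplitude.

**Result 3.** *Let $\lambda=0$ or $\parallel$, and suppose that $H_\lambda=s\,(V_\lambda+V_\perp)$ is admissible and bounded. Then*

$$
\int_I P(s)\,s\,W_\lambda(s)\,ds={\rm Re}\,H_\lambda(z)-\int_\Gamma{\rm Re}\,H_\lambda\,d\omega_z . \tag{20}
$$

*Proof.* The function ${\rm Re}\,H_\lambda$ is bounded and harmonic, so it equals the integral of its boundary values. On $I$ these values are $sW_\lambda$. ∎

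The factor $s$ removes the photon pole. A shift $\delta C_9$ changes the right-hand side of (20) by $2\,\delta C_9\int_IP\,s\,ds$. The sum rule therefore constrains $C_9$ from both sides, again with theory needed only at $z$ and on $\Gamma$. It requires $J_5$ and $J_{6s}$ inside the resonance windows, including the local terms in (19). We have not evaluated it.

## 5 Summary

The preference for a negative universal $\delta C_9$ found in Ref. [1] depends on an assumed size of hadronic corrections in the bins where the data are taken. For $B\to K\ell^+\ell^-$ we have removed this dependence. Analyticity in the upper half plane gives the inequality (10), which allows any non-local amplitude on the measured interval. The inequality is necessary and sufficient, so it cannot be improved without further input.

With published data it gives $\delta C_9\le-1.4$ at central values for $\epsilon=0$. The SM can then be accommodated only by raising the measured spectrum by 32%, or by allowing $\epsilon\ge0.18$ away from that interval. We also found that the unmeasured sign of the $J/\psi$ phase shifts the matched value of $C_9$ by 0.5 to 0.7.

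Two limitations remain. First, the pull is at most $2.6\sigma$ for the points considered. We do not reach the $6.3\sigma$ of the global fit, and we do not establish new physics. Second, we have not calculated $\epsilon$. A hadronic term which stays constant throughout $D$ is indistinguishable from $\delta C_9$, and only a calculation of the non-local amplitude can exclude it. The bound shows that this calculation is needed only at complex and spacelike $q^2$, where the OPE is best founded and its two-loop coefficients are known [22].
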